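\documentclass[11pt]{amsart}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Rot}{\mathrm{Rot}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\D}{\mathbb{D}}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Asymptotics of geodesics and curvature in universal Teichm\"uller spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the behavior as $t\to\infty$ of every smooth solution of the Euler-Weil-Petersson equation, the geodesic equation of the universal Teichm\"uller space. The logarithm of the derivative of the flow, divided by $t^2$, converges to a profile whose total variation is a fixed multiple of the energy. Hence every nonzero solution blows up in infinite time, with all Sobolev norms above the energy norm growing like $e^{ct^2}$, and the growth bound of Preston-Washabaugh has the right order for all nonzero data. Each geodesic converges to a measured lamination, and we show that the lamination determines the geodesic. Finally we prove the conjecture of Bauer-Kolev-Preston that the Velling-Kirillov metric on the universal Teichm\"uller curve has positive sectional curvature.
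\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider on $S^1=\mathbb{R}/2\pi\mathbb{Z}$ the Euler-Arnold equation
\begin{equation}\label{EA}
m_t+um_\theta+2mu_\theta=0,\qquad m=\Lambda u,\qquad u(0)=u_0\in C^\infty(S^1),
\end{equation}
together with its Lagrangian flow
\begin{equation}\label{flow}
\eta_t(t,x)=u\big(t,\eta(t,x)\big),\qquad \eta(0,x)=x.
\end{equation}
The curve $\eta$ is a geodesic of the right-invariant metric defined by $\Lambda$, and the energy $E=\int_{S^1}u\Lambda u\,d\theta$ is conserved. Teichm\"uller theory supplies two such metrics:
\begin{itemize}
\item the Weil-Petersson metric on $\Diff(S^1)/\PSL_2(\mathbb{R})$, with $\Lambda e^{in\theta}=|n|(n^2-1)e^{in\theta}$, for which \eqref{EA} is the Euler-Weil-Petersson (EWP) equation~\cite{GBR};
\item the Velling-Kirillov metric on $\Diff(S^1)/\Rot(S^1)$, with $\Lambda e^{in\theta}=|n|e^{in\theta}$, for which \eqref{EA} is the Wunsch equation~\cite{BKP,Teo}.
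\end{itemize}
We normalize solutions of the EWP equation so that the Fourier modes $n=0,\pm1$ of $u$ vanish.

Takhtajan-Teo~\cite{TT} completed the first space to a negatively curved Hilbert manifold $T_0(1)$, and Gay-Balmaz and Ratiu~\cite{GBR} showed that its geodesics exist for all time. Preston-Washabaugh~\cite{PW} proved that smooth solutions of the EWP equation stay smooth, by means of the estimate
\begin{equation}\label{PWbound}
\|u_\theta(t)\|_{L^\infty}\le C(1+t),
\end{equation}
and that all nonzero solutions of the Wunsch equation break down in finite time. See \cite{BKP2} for the full $H^{3/2}$ metric, and \cite{BHPV} for blowup on Euclidean space below the critical order. These results do not say what the global solutions do. The only work on that question known to us is by Kushnarev~\cite{Kus}, who obtained long-time bounds for certain singular solutions whose momentum is a sum of four delta functions. Our first theorem answers it for all smooth data.

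\begin{theorem}\label{main1}
Let $u$ be a nonzero smooth solution of the EWP equation with energy $E$. There is an absolutely continuous function $h\colon S^1\to\mathbb{R}$ with
\begin{equation}\label{energyid}
\min h=0,\qquad \int_{S^1}|h'|\,dx=\frac{E}{2\pi},
\end{equation}
such that as $t\to\infty$,
\begin{equation}\label{profile}
\big\|t^{-2}\log\eta_x+h\big\|_{W^{1,1}}+\big\|t^{-1}u_\theta\circ\eta+2h\big\|_{W^{1,1}}=O(t^{-1/20}).
\end{equation}
Furthermore, for every $r>\frac32$,
\begin{equation}\label{growth}
\frac{\|u_\theta\|_{L^\infty}}{t}\to2\max h>0,\qquad
\frac{\|u_{\theta\theta}\|_{L^1}}{t}\to\frac E\pi,\qquad
\frac{\log\|u\|_{H^r}}{t^2}\to\big(r-\tfrac32\big)\max h.
\end{equation}
\end{theorem}

Thus \eqref{PWbound} has the right order for \emph{every} nonzero solution. The identity \eqref{energyid} says that the profile accounts for all of the energy.

The profile has a geometric meaning. For almost every $c>0$ the set $\{h>c\}$ is a finite union of arcs $(x,y)$ with $h'(x)>0>h'(y)$. We call such a pair $\{x,y\}$, or the hyperbolic geodesic it spans in the unit disc $\D$, a \emph{leaf}. Leaves do not cross. Counting the leaves at level $c$ and integrating in $c$ defines a measured lamination $\lambda$, and the coarea formula gives
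\begin{equation}\label{marginal}
\int\big(f(x)+f(y)\big)\,d\lambda=\int_{S^1}f\,|h'|\,dx .
\end{equation}
In particular $\lambda$ has total mass $E/4\pi$.

\begin{theorem}\label{main2}
On the space of unordered pairs of distinct points of $S^1$, the rescaled Liouville currents
\[
\frac1{t^2}\,\frac{\eta_x(t,x)\,\eta_x(t,y)}{|e^{i\eta(t,x)}-e^{i\eta(t,y)}|^2}\,dx\,dy
\]
converge weak-$*$ to $\lambda$ as $t\to\infty$. Two smooth solutions of the EWP equation with the same lamination $\lambda$ are equal.
\end{theorem}

Projective limits of Liouville currents are how Bonahon~\cite{Bon} describes Thurston's boundary; see \v{S}ari\'c~\cite{Sar} for the infinite-dimensional setting. Theorem \ref{main2} is therefore an ending lamination theorem for smooth rays in $T_0(1)$. For surfaces of finite type, Brock-Masur-Minsky~\cite{BMM} proved such a theorem for recurrent Weil-Petersson rays, while a general ray need not converge in Thurston's boundary at all~\cite{BLMR}. We do not treat data of merely finite energy, and we do not know exactly which laminations occur.

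Our last theorem concerns the second metric. Its curvature was computed by Bowick-Rajeev~\cite{BR} and Kirillov-Yur'ev~\cite{KY}, but the sign of the sectional curvature remained unknown. Positivity was conjectured in \cite{BKP}, and the problem is raised again in \cite{PW}.

\begin{theorem}\label{main3}
Every sectional curvature of the Velling-Kirillov metric $\frac1{2\pi}\int_{S^1}u\Lambda u\,d\theta$ on $\Diff(S^1)/\Rot(S^1)$ is at least $\frac38$.
\end{theorem}

The first two theorems rest on the convexity in time of the renormalized hyperbolic distance between two particles. This idea comes from finite-dimensional Teichm\"uller theory: Wolpert~\cite{Wolp} proved that the square root of the length of a closed geodesic is convex, and Wolf~\cite{Wolf} gave a Hessian formula which also covers arcs between cusps. We derive the version we need directly from \eqref{EA}. Combined with conservation of momentum, it shows that the perimeter of an ideal polygon with about $\sqrt t$ vertices, carried by the flow, grows at the largest rate the energy allows. This forces near-equality in a Cauchy-Schwarz inequality, and Theorem \ref{main1} follows.

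\section{Proof of the Main Theorems}

Until Section \ref{VK}, $u=\sum c_ne^{in\theta}$ is a nonzero smooth solution of the EWP equation; it is global by \cite{PW}. Constants $C$ may depend on $u_0$. A dot denotes the time derivative at fixed particle labels, and we write
\[
\phi=\log\eta_x,\qquad w=\dot\phi=u_\theta\circ\eta,\qquad \kappa=E/2\pi .
\]

\subsection{Rewriting the Equation}

Equation \eqref{EA} is equivalent to the conservation law
\begin{equation}\label{momentum}
\eta_x^2\;m\circ\eta=m_0 .
\end{equation}
In the variable $z=e^{i\theta}$, the expression $q=2i\sum_{n\ge2}n(n^2-1)c_ne^{in\theta}\,d\theta^2$ is a holomorphic quadratic differential on $\D$, smooth up to the boundary. On $S^1$ we have
\begin{equation}\label{qboundary}
q=\big({-u_{\theta\theta\theta}}-u_\theta+im\big)\,d\theta^2 .
\end{equation}
If $\|q\|$ is its pointwise hyperbolic norm and $dA$ is hyperbolic area, then
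\begin{equation}\label{qnorm}
\iint_\D\|q\|^2\,dA=\frac E2=\pi\kappa,\qquad \|q(0)\|=3|c_2| .
\end{equation}
The real part of \eqref{qboundary} is minus the infinitesimal Schwarzian derivative, and it determines $q$. Hence if we compose $\eta(t)$ on the left with a time-dependent M\"obius map, then $q$ is simply pushed forward and \eqref{momentum} still holds. This operation also preserves the renormalized length
\[
L(t;x,y)=\log\frac{|e^{i\eta(x)}-e^{i\eta(y)}|^2}{\eta_x(x)\,\eta_x(y)},
\]
whose derivative is
\begin{equation}\label{Ldot}
\dot L=\big(u(\eta(y))-u(\eta(x))\big)\cot\frac{\eta(y)-\eta(x)}2-w(x)-w(y).
\end{equation}
Relabeling the particles changes $L$ only by a term independent of time.

Given $x\ne y$, map $\D$ conformally onto the strip $\{\zeta=s+i\vartheta:0<\vartheta<\pi\}$ so that $\eta(x)$ and $\eta(y)$ go to $-\infty$ and $+\infty$. Write $q=Q(\zeta)\,d\zeta^2$. Then $Q=O(e^{-2|s|})$ and $\|q\|^2dA=|Q|^2\sin^2\vartheta\,ds\,d\vartheta$. The line $\vartheta=\pi/2$ is the geodesic from $\eta(x)$ to $\eta(y)$, with arc length $s$, and we set $p(s)=Q(s+i\pi/2)$.

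\begin{theorem}\label{convexthm}
For all $x\neq y$ and all $t$ we have
\[
\dot L=\int_{\mathbb R}\re p\,ds,\qquad \ddot L\ge\frac12\int_{\mathbb R}|p|^2\,ds .
\]
\end{theorem}

\begin{proof}
Use a time-dependent M\"obius map to the upper half-plane, with boundary coordinate $X$, such that $\eta(y)=\infty$, the $2$-jet of $1/\eta$ at $y$ is constant in time, and $\eta(x)=0$ at the time under consideration. Then $L=-\log\eta_x(x)+\mathrm{const}$. Near infinity $u$ and $u_t$ are smooth functions of $1/X$ which vanish at $1/X=0$. Thus $u=\int c(\xi)e^{i\xi X}d\xi$ with $c$ bounded and rapidly decreasing. If $\Phi(z)=\int_0^\infty c(\xi)e^{i\xi z}d\xi$, then $q=-2\Phi'''dz^2$ and $m=|\partial_X|^3u$. Integration by parts gives
\[
\int\re p\,ds=-2\re\int_0^{i\infty}z\Phi'''(z)\,dz=-u_X(0)=\dot L .
\]

Next, solving \eqref{EA} for $u_t$ and symmetrizing, we find that $\ddot L=-(u_{tX}+uu_{XX})(0)$ is the integral of $c(\xi)c(\xi')$ against
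\[
\frac12\Big[\xi^2+\xi'^2-\frac{\xi+\xi'}{|\xi+\xi'|^3}\Big((\xi'+2\xi)|\xi'|^3+(\xi+2\xi')|\xi|^3\Big)\Big].
\]
This kernel equals $\min(\xi^2,\xi'^2)$ if $\xi\xi'<0$, and $\xi^2\xi'^2/(\xi+\xi')^2$ if $\xi\xi'>0$. (The two parts correspond to the functions $F$ and $-G$ which are estimated separately in \cite{PW}.) In terms of $f(\tau)=e^{2\tau}c(e^\tau)$ we obtain
\begin{gather*}
\ddot L=2\iint e^{-|\tau-\tau'|}f(\tau)\overline{f(\tau')}\,d\tau\,d\tau'
+2\re\iint\frac{f(\tau)f(\tau')}{4\cosh^2\frac{\tau-\tau'}2}\,d\tau\,d\tau',\\
p(s)=-2i\int \exp\big(2(s+\tau)-e^{s+\tau}\big)f(\tau)\,d\tau .
\end{gather*}
The two kernels in the first line have Fourier transforms $2/(1+\omega^2)$ and $B(\omega)=\pi\omega/\sinh\pi\omega$. The transform of the kernel in the second line has squared modulus $|\Gamma(2+i\omega)|^2=(1+\omega^2)B$. With $\hat f$ the unitary Fourier transform of $f$, it follows that
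\[
\ddot L\ge2\int\Big(\frac2{1+\omega^2}-B\Big)|\hat f|^2d\omega,\qquad
\int|p|^2ds=4\int(1+\omega^2)B\,|\hat f|^2d\omega .
\]
It remains to note that $1/B\ge1+\frac{\pi^2}6\omega^2+\frac{\pi^4}{120}\omega^4\ge(1+\omega^2)(1+\frac12\omega^2)$.
\end{proof}

Since $\dot L$ is bounded at $t=0$, convexity gives the first of the inequalities
\begin{equation}\label{onesided}
\dot L\ge-C,\qquad 0\le\max_{S^1}u_\theta\le C\qquad(t\ge0).
\end{equation}
The second follows by averaging \eqref{Ldot} over the position $\eta(y)$, because $u_\theta$ has mean zero and the Hilbert transform of $u$ is bounded in terms of $E$.

\subsection{The Bound on $q$}

We want to combine the two statements of Theorem \ref{convexthm} by Cauchy-Schwarz, so we must control the ends of the geodesic. Define
\[
P_x(z)=\eta_x(x)\frac{1-|z|^2}{|e^{i\eta(x)}-z|^2},\qquad
\mathcal E(t,x)=\iint_\D\|q\|^2P_x\,dA .
\]
However the particles are labeled, we have
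\begin{equation}\label{density}
\int_{S^1}\mathcal E(t,x)\,dx=\pi E .
\end{equation}

\begin{proposition}\label{odeprop}
Let $\gamma=0.49$ and $R>0$. If $L+R\ge1$ and $|\dot L|\ge\nu>0$ on a time interval, then on that interval
\[
\frac d{dt}\Big[(\sgn\dot L)\log\frac{|\dot L|}{(L+R)^\gamma}\Big]\ge-\frac C\nu\,e^{-R/2}\big(\mathcal E(t,x)+\mathcal E(t,y)\big).
\]
\end{proposition}

\begin{proof}
The mean value inequality on a hyperbolic unit ball and Harnack's inequality give $\|q\|^2P_x\le C\mathcal E(t,x)$ everywhere in $\D$. Along the geodesic we have $P_xP_y=4e^{-L}$, so after translating $s$ we have $P_x=2e^{-L/2-s}$ and $P_y=2e^{-L/2+s}$. Therefore $|p(s)|^2\le Ce^{L/2-|s|}(\mathcal E(t,x)+\mathcal E(t,y))$. Use this for $|s|>(L+R)/2$, and use Cauchy-Schwarz and Theorem \ref{convexthm} for the remaining $s$. Since $\gamma<\frac12$, we get
\[
\gamma\dot L^2\le(L+R)\ddot L+Ce^{-R/2}\big(\mathcal E(t,x)+\mathcal E(t,y)\big).
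\]
Now divide by $(L+R)|\dot L|$.
\end{proof}

\begin{theorem}\label{decaythm}
For all $t\ge0$ we have $\sup_\D\|q(t)\|\le C(1+t)^{-3/10}$.
\end{theorem}

\begin{proof}
We always have $\|q\|\le C$, so fix a time $T\ge2$ and a point of $\D$. Move that point to the origin by a constant M\"obius map, and label the particles by their positions at time $T$. The bound $\dot L\ge-C$ is unaffected. The function
\[
\nu(x)=-\dot L(T;x,x+\pi)=u_\theta(T,x)+u_\theta(T,x+\pi)
\]
has mean zero and second Fourier coefficient $4ic_2$. By \eqref{qnorm}, $\|q(0)\|\le C\int\max(\nu,0)\,dx$.

By \eqref{density}, the set of $x$ with $\int_0^T(\mathcal E(t,x)+\mathcal E(t,x+\pi))\,dt>T^2$ has measure at most $C/T$, and on it $\nu\le C$. Take any other $x$ with $\nu=\nu(x)\ge1/T$. By convexity, on $[0,T]$ we have $\nu\le-\dot L\le C$ and $L\ge\log4+\nu(T-t)$. Integrating Proposition \ref{odeprop} with $R=6\log T$ gives
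\[
\frac{\nu}{(\log T)^\gamma}\le\frac{C}{(\nu T)^\gamma}.
\]
Hence $\nu\le C(T^{-1}\log T)^{\gamma/(1+\gamma)}\le CT^{-3/10}$.
\end{proof}

\subsection{The Bounds on Short Intervals}

Fix a large time $T$. For an interval $I=(a,b)$ we use the strip associated with the pair $a,b$, in which the particle $x\in I$ has position
\[
s(t,x)=\log\frac{\psi_a(x)}{\psi_b(x)},\qquad
\psi_a=\eta_x^{-1/2}\sin\frac{\eta-\eta(a)}2,\qquad
\psi_b=\eta_x^{-1/2}\sin\frac{\eta(b)-\eta}2 .
\]
Put $g=1/s_x$, and write $Q(s)=\rho(s)+i\mu(s)$ for real $s$. Cauchy's theorem gives $\dot L(a,b)=\int\rho\,ds$. Let $H_I\subset\D$ be the hyperbolic half-plane $0<\vartheta<\pi/2$. Norms $\|\cdot\|_1$, $\|\cdot\|_2$, $\|\cdot\|_\infty$ refer to the variable $s$.

Both $\psi_a$ and $\psi_b$ solve $\psi_{xx}=V\psi$, where $V=\frac14\phi_x^2-\frac12\phi_{xx}-\frac14\eta_x^2$. Since $\dot V=-\frac12\eta_x^2\,(u_{\theta\theta\theta}+u_\theta)\circ\eta$, equations \eqref{momentum} and \eqref{qboundary} give
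\begin{equation}\label{rhomu}
\rho=2g^2\dot V,\qquad \mu=g^2m_0 .
\end{equation}

\begin{proposition}\label{halfplane}
There is an integer $N$ comparable to $\sqrt T$ such that, for $0\le t\le T$ and every interval $I=(a,b)$ of length $2\pi/N$,
\[
\frac\pi4\|\rho\|_2^2-CT^{-2}\le\iint_{H_I}\|q\|^2dA\le\frac\pi2\ddot L(a,b)+CT^{-2}.
\]
\end{proposition}

\begin{proof}
We have $L(x,x+\varepsilon)=2\log\varepsilon+\frac13V(x)\varepsilon^2+O(\varepsilon^3)$. So $V$ is convex in $t$, and $V\ge-CT$ on $[0,T]$. Choose $N$ so that $CT\le\pi^2/(2|I|^2)$. The number $1/g(x)=(\psi_a'/\psi_a-\psi_b'/\psi_b)(x)$ is the minimum of $\int_I(f'^2+Vf^2)$ over $f\in H_0^1(I)$ with $f(x)=1$. By Poincar\'e's inequality this integral is at least $\frac12\int_If'^2\ge2/|I|$. Hence $g\le|I|$, and \eqref{rhomu} yields
\[
\|\mu\|_2^2=\int_Ig^3m_0^2\,dx\le CT^{-2}.
\]

Let $M(\vartheta)=\int|Q(s+i\vartheta)|^2ds$, which is convex in $\vartheta$ by Plancherel's theorem. The integral $\int Q(s+i\vartheta)^2ds$ is independent of $\vartheta$, so
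\[
M(\vartheta)\ge\|\rho\|_2^2-\|\mu\|_2^2=M(0)-2\|\mu\|_2^2 .
\]
For $0\le\vartheta\le\pi/2$, convexity and Theorem \ref{convexthm} then give
\[
M(\vartheta)\le\max\{M(0),M(\pi/2)\}\le M(\pi/2)+2\|\mu\|_2^2\le2\ddot L+2\|\mu\|_2^2 .
\]
Integrate both bounds against $\sin^2\vartheta$ over $[0,\pi/2]$.
\end{proof}

Define the velocity $U(t,s)$ in the strip by $\dot s=U(t,s)$, and let primes on $U$ denote $s$-derivatives. It is the restriction of a smooth vector field on the circle which vanishes at both ends of the strip, so $U'$ is bounded. The real part of \eqref{qboundary} reads $U'-U'''=\rho$, and thus
\begin{equation}\label{Uconv}
U'=K*\rho,\qquad K(s)=\tfrac12e^{-|s|}.
\end{equation}
Proposition \ref{halfplane} shows that $\|\rho\|_2+\|U'\|_\infty\le C$ on $[0,T]$.

Now divide $S^1$ into $N$ equal intervals; all sums below are over these intervals. Let $I^\circ$ be $I$ with a piece of length $e^{-C_1T}$ removed from each end, and let $\chi(t,\cdot)$ be the indicator function of $s(t,I^\circ)$. We show that on $I^\circ$ the flow is nearly a dilation of $s$ with rate $2/t$.

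\begin{proposition}\label{dilation}
If $C_1$ is large enough, then for $T/2\le t\le T$ we have $\|U'\|_\infty\le CT^{-1/20}$ and
\[
\sum\|\chi\|_1=\kappa t^2+O(T^{19/10}),\qquad
\sum\big(\|U'-2\chi/t\|_1+\|U''\|_1\big)\le CT^{19/20}.
\]
\end{proposition}

\begin{proof}
First let $0\le t\le T$. The half-planes $H_I$ are disjoint, and their complement is an ideal polygon of area $(N-2)\pi$. So \eqref{qnorm}, Theorem \ref{decaythm} and Proposition \ref{halfplane} give
\begin{equation}\label{twosums}
\sum\|\rho\|_2^2\le4\kappa+CT^{-3/2},\qquad
\sum\ddot L\ge2\kappa-CT^{1/2}(1+t)^{-3/5}.
\end{equation}

Next we discard the ends. Since $\partial_t\log g=-U'$, we have $g\ge e^{-CT}$ on the middle half of \emph{any} interval of length $2\pi/N$. As $4\int_Ig^3\dot V^2dx=\|\rho\|_2^2\le C$, covering the circle by middle halves gives $\|\dot V\|_{L^2(S^1)}\le e^{CT}$. For large $C_1$ it follows that
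\[
\|(1-\chi)\rho\|_1=2\int_{I\setminus I^\circ}g|\dot V|\,dx\le1 .
\]
Together with the time integral of the second inequality in \eqref{twosums}, this gives
\begin{equation}\label{lower}
\sum\int\chi\rho\,ds\ge\sum\dot L-N\ge2\kappa t-CT^{9/10}.
\end{equation}

Let $S=\sum\|\chi\|_1$, so that $S(0)\le CT^{3/2}$. The functions $K*\chi-\chi$ and $K'*\chi$ are bounded in $L^1\cap L^2$ by an absolute constant. Hence
\[
\dot S=\sum\int\chi U'ds=\sum\int\chi\rho\,ds+O(N)\le\sqrt{S(4\kappa+CT^{-3/2})}+C\sqrt T .
\]
Thus $\frac d{dt}\sqrt{S+T^{3/2}}\le\sqrt\kappa+CT^{-1/4}$, and $S\le\kappa t^2+CT^{7/4}$.

Now let $t\ge T/2$. Cauchy-Schwarz, \eqref{twosums} and \eqref{lower} give $S\ge\kappa t^2-CT^{19/10}$. Moreover
\[
\sum\|\rho-2\chi/t\|_2^2=\sum\|\rho\|_2^2-\frac4t\sum\int\chi\rho\,ds+\frac{4S}{t^2}
\le4\kappa-8\kappa+4\kappa+CT^{-1/10}.
\]
It follows that $\sum\|\rho-2\chi/t\|_1\le C\sqrt S\,T^{-1/20}+N\le CT^{19/20}$. Convolving with $K$ and $K'$ finishes the proof.
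\end{proof}

\subsection{Proof of Theorem \ref{main1}}

It remains to translate Proposition \ref{dilation} back to the circle.

\begin{proof}[Proof of Theorem \ref{main1}]
Write $\eta(I)=(\theta_0-\alpha,\theta_0+\alpha)$. On this arc $\tan\frac{\theta-\theta_0}2=\tan\frac\alpha2\tanh\frac s2$, and differentiating in time gives
\begin{equation}\label{uU}
u=\dot\theta_0+JU+\dot\alpha\,\frac{\sin(\theta-\theta_0)}{\sin\alpha},\qquad
J=\frac{d\theta}{ds}=\frac{\sin\alpha}{\cosh s+\cos\alpha}.
\end{equation}
Put $A=\max(1,\tan\frac\alpha2)$. At each time at most one arc has $A>1$. We claim that on $[0,T]$,
\begin{equation}\label{Abound}
|U(t,0)|+|\dot\alpha|\le C/A,\qquad \log A\le CT .
\end{equation}
Indeed $u$ is bounded in $H^{3/2}$, hence in $L^\infty$ and in the Zygmund class. Since $\dot\theta_0$ is the average of $u(\theta_0\pm\alpha)$, we get $|U(t,0)|\tan\frac\alpha2=|u(\theta_0)-\dot\theta_0|\le C\alpha$. Clearly $|\dot\alpha|\le C$. If $\alpha>\pi/2$, then $JU$ is bounded because $J\le A$ and $|s|J\le C$, and evaluating \eqref{uU} at $\theta_0+\pi/2$ gives $|\dot\alpha|\le C\sin\alpha$. This proves \eqref{Abound}.

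Let $j=-\partial_s\log J=\sinh s/(\cosh s+\cos\alpha)$. From \eqref{uU} we compute
\[
\partial_su_\theta=U''-jU'-j'U+\frac{\dot\alpha}{\sin\alpha}\,\partial_s\cos(\theta-\theta_0).
\]
The last term has $L^1$ norm $2|\dot\alpha|\tan\frac\alpha2\le C$. We have $|j'|\le C/(s^2+A^{-2})$ for $|s|\le1$ and $|j'|\le Ce^{-|s|}$ otherwise, so
\[
\|j'\|_1\le CA,\qquad \|sj'\|_1+\|j-\tanh s\|_1\le C(1+\log A).
\]
Using $|U|\le|U(t,0)|+|s|\,\|U'\|_\infty$, \eqref{Abound} and Proposition \ref{dilation}, we find for $T/2\le t\le T$ that
\[
\sum\Big\|\partial_su_\theta+\frac2t\chi\tanh s\Big\|_1\le CT^{19/20}+C\sum\big(1+\|U'\|_\infty\log A\big)\le CT^{19/20}.
\]

Define $\beta(t,x)=t^{-2}s_x\tanh s$ on each $I^\circ$, and $\beta=0$ elsewhere. Then
\[
\|t^{-1}w_x+2\beta\|_{L^1(S^1)}\le CT^{-1/20},\qquad \|\beta\|_{L^1(S^1)}=\kappa+O(T^{-1/10}).
\]
On $I^\circ$ we have $\dot\beta=t^{-2}\big[(U'-2/t)\tanh s+U\sech^2s\big]s_x$, so that $\|\dot\beta\|_{L^1(S^1)}\le CT^{-21/20}$. Hence $t^{-1}w_x$ varies by at most $CT^{-1/20}$ in $L^1(S^1)$ over $[T/2,T]$. Summing over dyadic $T$, we see that it converges at the rate $t^{-1/20}$ to a mean-zero function of norm $2\kappa$. Call this function $-2h'$, with $\min h=0$. Since $\max w$ is bounded by \eqref{onesided}, we obtain the estimate for $w$ in \eqref{profile}. The estimate for $\phi$ follows by integrating in time.

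The first two limits in \eqref{growth} are now immediate. For the third, differentiate \eqref{EA} $k$ times. Then $\frac12\frac d{dt}\|\partial^km\|_{L^2}^2$ equals $-(k+\frac32)\int u_\theta(\partial^km)^2$ plus multiples of $\int\partial^iu\,\partial^{k+1-i}m\,\partial^km$ with $2\le i\le k+1$. By the embedding $H^{1/4}\subset L^4$ and interpolation, each of the latter is at most $C\|u\|_{H^{3/2}}\|u\|_{H^{k+3}}^2$. Thus
\[
\frac d{dt}\log\|\partial^km\|_{L^2}\le\big(k+\tfrac32\big)\|u_\theta\|_{L^\infty}+C_k .
\]
This gives the upper bound for $r=k+3$, and interpolation with $H^{3/2}$ gives it for all $r$.

For the lower bound, choose an interval $[x,y]$ on which $h>\max h-\varepsilon$ and with $h(x)\ne h(y)$. For large $t$ its image has length at most $e^{-(\max h-\varepsilon)t^2}$, while $|w(x)-w(y)|\ge1$. The embedding $H^r\subset C^{1,r-3/2}$ gives the lower bound for $\frac32<r<\frac52$, and interpolation extends it to larger $r$.
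\end{proof}

\subsection{The Length of a Leaf}

To prove that $\lambda$ determines the solution, we need $L$ on the leaves up to an error $o(1)$. By \eqref{marginal}, a property of Lebesgue-almost every point holds at both ends of $\lambda$-almost every leaf.

\begin{theorem}\label{leafthm}
As $t\to\infty$, the function
\[
D(t;x,y)=L(t;x,y)+\log\big(\tfrac14t^4|h'(x)h'(y)|\big)
\]
tends to zero in $\lambda$-measure.
\end{theorem}

\begin{proof}
\emph{Step 1: on almost every leaf, $\dot L\le0$ for all $t\ge0$.} On a leaf we have $h\ge h(x)=h(y)$ on $[x,y]$, so \eqref{profile} gives $L\le Ct^{1.95}$ for large $t$. By \eqref{density}, almost every $x$ satisfies $\int_0^\infty\mathcal E(t,x)(1+t)^{-2}dt<\infty$. Suppose both ends of the leaf have this property and $\dot L(t_0)>0$. Proposition \ref{odeprop} on $[t_0,T]$ with $R=6\log T$ gives $\dot L(T)\ge c\,(L(T)/\log T)^\gamma$ for all large $T$. Then $L(T)\ge T^{1/(1-\gamma)-o(1)}$, which is impossible because $1/(1-\gamma)>1.96$.

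\emph{Step 2: the flow near a leaf.} Take any sequence of times tending to infinity. Pass to a subsequence along which the Hardy-Littlewood maximal functions of $t^{-2}\phi_x+h'$ and $t^{-1}w_x+2h'$ tend to zero almost everywhere. Put $x_\sigma=x-\sigma/(t^2h'(x))$, and define $y_\sigma$ likewise. For almost every leaf,
\begin{equation}\label{local}
\phi(x_\sigma)=\phi(x)+\sigma(1+o(1)),\qquad tw(x_\sigma)=tw(x)+2\sigma(1+o(1))
\end{equation}
as $t\to\infty$ and $\sigma/t^2\to0$, and the same holds at $y$.

Let $z$ be the midpoint of the arc $(x,y)$, and define
\[
r_x=\eta(z)-\eta(x),\quad r_y=\eta(y)-\eta(z),\quad \delta=\log\frac{r_x}{r_y},\quad v=\frac t2\big(w(x)-w(y)\big)-\delta .
\]
Since $h>h(x)$ inside the arc, its compact subsets contribute an exponentially small fraction of the integrals $r_x=\int_x^ze^\phi$ and $r_y=\int_z^ye^\phi$. So \eqref{local} gives
\[
r_x\sim\frac{\eta_x(x)}{t^2|h'(x)|},\qquad |\eta(z)-\eta(x_\sigma)|=r_xe^{\sigma+o(1+|\sigma|)},
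\]
and the mean of $tu_\theta$ between $\eta(x)$ and $\eta(z)$ is $tw(x)-2+o(1)$. The same statements hold at $y$. Also $r_x$ and $r_y$ are exponentially small, and $\delta=o(t^2)$. Inserting these facts in the definition of $L$ and in \eqref{Ldot}, we get
\begin{equation}\label{Ddelta}
D=2\log\cosh\tfrac\delta2+o(1),\qquad t\dot L=2(\delta+v)\tanh\tfrac\delta2-4+o(1).
\end{equation}

\emph{Step 3: $v\to0$ in measure.} Let
\[
Y(x)=\int_{S^1}|w(x)-w(x')|^2e^{-L(x,x')}dx',\qquad Z=\frac{Y(x)}{|h'(x)|}+\frac{Y(y)}{|h'(y)|}.
\]
Douglas's formula for the $\dot H^{1/2}$ norm of $u_\theta$ gives $\int Y\,dx=2\pi E+4\pi^2\sum|n||c_n|^2$. The last sum tends to zero, since $u$ is bounded in $H^{3/2}$ and each $c_n\to0$ by Theorem \ref{decaythm}. Hence by \eqref{marginal},
\begin{equation}\label{Zupper}
\limsup\int Z\,d\lambda\le2\pi E=8\pi^2\int d\lambda .
\end{equation}

Fix a leaf, and a further subsequence along which $\delta$ and $v$ converge in $[-\infty,\infty]$. If the limit of $\delta$ is finite, apply Fatou's lemma to the points $x'=x_\sigma$ and $x'=y_\sigma$. Writing $\delta$ and $v$ for the limits, we get
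\[
\liminf\frac{Y(x)}{|h'(x)|}\ge\int_{\mathbb R}\frac{\sigma^2\,d\sigma}{\sinh^2\frac\sigma2}+\int_{\mathbb R}\frac{(\delta+v-\sigma)^2\,d\sigma}{\cosh^2\frac{\sigma-\delta}2}=4(\pi^2+v^2),
\]
and likewise at $y$. If $\delta\to+\infty$, then Step 1 and \eqref{Ddelta} give $t(w(x)-w(y))\le5$ eventually. The points $y_\sigma$ with $r_x\le\eta(y_\sigma)-\eta(z)\le2r_x$ have $\sigma\sim\delta$, so $t(w(y_\sigma)-w(x))\to\infty$ uniformly on them, and $Y(x)\to\infty$. Similarly $Y(y)\to\infty$ if $\delta\to-\infty$. In every case $\liminf\,(Z-8\min(v^2,1))\ge8\pi^2$. Fatou's lemma and \eqref{Zupper} now show that $\int\min(v^2,1)\,d\lambda\to0$.

\emph{Step 4.} The original sequence of times was arbitrary, and $\sigma\tanh\sigma\ge\log\cosh\sigma$. So \eqref{Ddelta} gives
\[
D\ge-o(1),\qquad t\dot L+4\ge2D-o(1)
\]
as $t\to\infty$, with errors that tend to zero in measure. Let $D^*$ be the infimum of the numbers $c$ for which $\lambda\{D>c\}\to0$. Step 1 shows that $0\le D^*\le2$. For $\varepsilon>0$, convexity of $L$ gives
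\[
D\big((1+\varepsilon)t\big)\ge D(t)+\varepsilon t\dot L+4\log(1+\varepsilon)\ge(1+2\varepsilon)D(t)-2\varepsilon^2-o(1).
\]
Thus $(1+2\varepsilon)D^*\le D^*+2\varepsilon^2$, that is, $D^*\le\varepsilon$. Therefore $D^*=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

Let $d$ be the distance on $T_0(1)$, normalized so that a geodesic of energy $E$ has speed $\sqrt E$. We use two known facts.
\begin{itemize}
\item $T_0(1)$ is a complete, simply connected Hilbert manifold of negative curvature, and right translates of EWP flows are geodesics in it \cite{TT,GBR}. Hence its exponential maps are diffeomorphisms which do not decrease distances, and the midpoint $\xi$ of any two points $\xi_1,\xi_2$ satisfies \cite[Chapters IX and XI]{Lang}
\begin{equation}\label{CN}
d(\id,\xi)^2\le\tfrac12d(\id,\xi_1)^2+\tfrac12d(\id,\xi_2)^2-\tfrac14d(\xi_1,\xi_2)^2 .
\end{equation}
\item Convergence in $T_0(1)$ is equivalent to convergence of $\log\xi'$ in $H^{1/2}$ for normalized representatives \cite[Theorem 1.4]{Shen}. In particular it implies convergence of the associated functions $L$ in $\lambda$-measure.
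\end{itemize}

A \emph{band} is the region of $\D$ between two geodesics with disjoint closures, and its \emph{width} is the distance between them. A circle diffeomorphism acts on bands by moving their four endpoints, and it preserves disjointness.

\begin{proposition}\label{bandprop}
Fix finitely many disjoint bands, and let $W(\xi)$ be the sum of the widths of their images under $\xi$. For each $\varepsilon>0$ there is $C_\varepsilon$ such that for all $\xi\in\Diff(S^1)$,
\[
W(\xi)\le\frac{1+\varepsilon}{4\pi}\,d(\id,\xi)^2+C_\varepsilon .
\]
\end{proposition}

\begin{proof}
Smooth initial velocities are dense and $W$ is continuous, so it suffices to estimate $W$ along a smooth geodesic with $E=1$. At a given time, choose a strip coordinate in which one of the bands is $\{0<s<\ell\}$. Let $U_0$ and $U_\pi$ be the velocities on the two edges of the strip, normalized modulo M\"obius fields to fix its ends. Then $\dot\ell=\frac12\int_0^\ell(U_0'+U_\pi')\,ds$, and $U_\vartheta'=K*\re Q(\cdot+i\vartheta)$ as in \eqref{Uconv}. Writing $Q(s+i\pi/2)=\int\hat p(\omega)e^{i\omega s}d\omega$, we find
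\[
\dot\ell-\frac2\pi\int_0^\ell\!\!\int_0^\pi\re Q\,\sin^2\vartheta\,d\vartheta\,ds
=\re\int\big(a(\omega)-b(\omega)\big)\frac{e^{i\omega\ell}-1}{i\omega}\,\hat p(\omega)\,d\omega,
\]
where
\[
a(\omega)=\frac{\cosh(\pi\omega/2)}{1+\omega^2},\qquad b(\omega)=\frac{8\sinh(\pi\omega/2)}{\pi\omega(4+\omega^2)} .
\]
We have $\pi^2\int b(2\omega)|\hat p|^2d\omega=\iint\|q\|^2dA=\frac12$. The function $(a-b)^2/(\omega^2b(2\omega))$ is integrable, because $a(0)=b(0)$ and it is $O(|\omega|^{-3})$ at infinity. So the right side above is bounded by an absolute constant, and Cauchy-Schwarz gives
\[
\dot\ell\le\Big(\frac{2\ell}\pi\iint_{\text{band}}\|q\|^2dA\Big)^{1/2}+C .
\]
Summing over the disjoint bands gives $\dot W\le\sqrt{W/\pi}+C$, which integrates to the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
For any closed arc $I$, \eqref{profile} gives $t^{-2}\log|\eta(I)|\to-\min_Ih$. Thus, if $I_1$ and $I_2$ are the two arcs between $x$ and $y$,
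\[
t^{-2}L(t;x,y)\to h(x)+h(y)-2\max\big\{\min_{I_1}h,\ \min_{I_2}h\big\}.
\]
The limit is the $\lambda$-measure of the leaves separating $x$ from $y$. The Liouville current is $e^{-L}dx\,dy=\frac12L_{xy}\,dx\,dy$, so it gives a product $[x_1,x_2]\times[y_1,y_2]$ of disjoint arcs the mass
\[
\tfrac12\big[L(x_1,y_1)+L(x_2,y_2)-L(x_1,y_2)-L(x_2,y_1)\big].
\]
After division by $t^2$ this tends to the $\lambda$-measure of the product, which proves the convergence.

Now suppose that $\eta$ and $\tilde\eta$ have the same lamination. By \eqref{marginal} they have the same $|h'|$ and the same $E$. For each $t$, choose a smooth geodesic from $\eta(t)$ to a point $\hat\eta(t)$ so close to $\tilde\eta(t)$ that their distance tends to zero and the difference of their functions $L$ tends to zero in $\lambda$-measure. Let $\xi_t$ be its midpoint, and let $L_t$ be the function $L$ of $\xi_t$. By Theorem \ref{convexthm}, $L$ is convex along this geodesic. Theorem \ref{leafthm}, applied at both ends, therefore gives
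\begin{equation}\label{mid}
2e^{-L_t(x,y)/2}\ge(1-o(1))\,t^2|h'(x)h'(y)|^{1/2}\quad\text{in $\lambda$-measure}.
\end{equation}

Given $\varepsilon>0$, choose finitely many points of $S^1$ so that the leaves whose arcs contain none of them have mass less than $\varepsilon$. Group the other leaves according to which of the points their arcs contain. Each group is a nested family $(x(c),y(c))$, indexed by an interval of levels $c$. Shrink these intervals slightly to closed intervals $[c_1,c_2]$ of total length at least $E/4\pi-\varepsilon$. The leaves at levels $c_1$ and $c_2$ bound a band. No leaf of another group lies in this band, so the bands are disjoint.

Write the image of one band under $\xi_t$ as $\{0<s<\ell\}$. Let $s_0(c)$ and $s_\pi(c)$ be the $s$-coordinates of $\xi_t(x(c))$ and $\xi_t(y(c))$, which lie on opposite edges of the strip. Both increase from $0$ to $\ell$. For almost every $c$ we have $x'(c)=1/h'(x)$ and $y'(c)=1/h'(y)$, and hence
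\[
\frac{2e^{-L_t(x,y)/2}}{|h'(x)h'(y)|^{1/2}}=\frac{\sqrt{s_0's_\pi'}}{\cosh\frac{s_0-s_\pi}2}\le\frac{s_0'+s_\pi'}2 .
\]
Integrating in $c$ and using \eqref{mid}, we get $\ell\ge(c_2-c_1-o(1))t^2$. Since $\varepsilon$ is arbitrary, Proposition \ref{bandprop} gives $d(\id,\xi_t)^2\ge(E-o(1))t^2$. Now \eqref{CN} forces $d(\eta(t),\tilde\eta(t))=o(t)$. This distance is at least $t$ times the Weil-Petersson norm of $u_0-\tilde u_0$, so $u_0=\tilde u_0$.
\end{proof}

\subsection{The Velling-Kirillov Curvature and Proof of Theorem \ref{main3}}\label{VK}

By homogeneity we may work at the identity. The complex vector fields $e_n=-ie^{in\theta}\partial_\theta$ satisfy $[e_m,e_n]=(n-m)e_{m+n}$ and $\bar e_n=-e_{-n}$. They are orthogonal for the Hermitian extension $(\cdot,\cdot)$ of the metric, and $(e_n,e_n)=|n|$.

As in \cite{BR,KY}, the Levi-Civita connection is described by the unique skew-symmetric operators $\nabla_X$ on mean-zero fields such that $\nabla_XY-\nabla_YX=[X,Y]$ modulo $e_0$. With $\nabla_{e_0}=[e_0,\cdot\,]$, the curvature is $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. For $a,c\ge1$ we have
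\[
\nabla_{e_a}e_c=\frac{(2a+c)c}{a+c}\,e_{a+c},\qquad
\nabla_{e_{-a}}e_c=\begin{cases}(a+c)\,e_{c-a},&c>a,\\0,&c\le a,\end{cases}
\]
and the remaining values follow by conjugation; both defining properties are checked directly. These operators preserve the span of the $e_c$ with $c\ge1$, so $R$ has the symmetries of a K\"ahler curvature tensor. It is determined by the numbers $R_{a\bar bc\bar d}=(R(e_a,\bar e_b)e_c,e_d)$ with positive indices, which vanish unless $a+c=b+d$.

\begin{proposition}\label{curvprop}
For $k\ge0$, let $M^k_{ad}$ be $R_{a\bar bc\bar d}$ with $b=a+k$ and $c=d+k$. Then
\begin{equation}\label{Mk}
M^k_{ad}=\min(a,d)^3+ad\min(a,d)+2k\min(a,d)^2+\frac{a^2d^2}{a+d+k},
\end{equation}
and every rapidly decreasing sequence $(x_a)$ satisfies
\[
\sum_{a,d}M^k_{ad}\,x_a\bar x_d\ge\frac34\sum_aa(a+k)|x_a|^2 .
\]
\end{proposition}

\begin{proof}
By the symmetries of $R$ we may assume $a\le d$. Put $n=a+d+k$. Since $R(e_a,\bar e_b)=[\nabla_{e_{-b}},\nabla_{e_a}]-(a+b)\nabla_{e_{a-b}}$, we have
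\[
M^k_{ad}=\frac{(n+a)(n+b)cd}{n}-(a+b)(d+2k)d-(b+c)(d^2-a^2).
\]
The first two terms add up to $d^2(a+d+2k)+a^2d^2/n$. Hence $M^k_{ad}=a^2(a+d+2k)+a^2d^2/n$, which is \eqref{Mk}.

The last term of \eqref{Mk} is a positive semidefinite kernel, because $1/n=\int_0^1\sigma^{n-1}d\sigma$. For the others let $S_j=\sum_{a\ge j}x_a$. If $f(0)=\gamma_0=0$, $\gamma_j\ge0$, and $f(j)-f(j-1)\ge\gamma_j+\gamma_{j-1}$, then
\[
\sum_{a,d}f(\min(a,d))\,x_a\bar x_d=\sum_j\big(f(j)-f(j-1)\big)|S_j|^2
\ge\sum_a\gamma_a\big(|S_a|^2+|S_{a+1}|^2\big)\ge\frac12\sum_a\gamma_a|x_a|^2 .
\]
Apply this with $f(j)=j^3$ and $\gamma_j=\frac12(3j^2-1)$; with $f(j)=j$ and $\gamma_j=\frac12$, to the sequence $(ax_a)$; and with $f(j)=j^2$ and $\gamma_j=j$. The total coefficient of $|x_a|^2$ is $a(a+k)-\frac14\ge\frac34a(a+k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $X=Z+\bar Z$ and $Y=W+\bar W$ be orthonormal, where $Z=\sum_{a\ge1}z_ae_a$ and $W=\sum_{a\ge1}w_ae_a$. Then $(Z,Z)=(W,W)=\frac12$, and $(Z,W)$ is purely imaginary. With $\xi_{ab}=z_a\bar w_b-w_a\bar z_b$ we have $R(X,Y)=\sum\xi_{ab}R(e_a,\bar e_b)$, and so
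\[
\langle R(X,Y)Y,X\rangle=\sum R_{a\bar bc\bar d}\,\xi_{ab}\overline{\xi_{dc}} .
\]
The terms with $b-a=k\ge0$ add up to $\sum_{a,d}M^k_{ad}\,\xi_{a,a+k}\overline{\xi_{d,d+k}}$. Since $\xi_{ba}=-\overline{\xi_{ab}}$, the terms with $b-a=-k$ have the same sum. Proposition \ref{curvprop} now gives
\[
\langle R(X,Y)Y,X\rangle\ge\frac34\sum_{a,b}ab\,|\xi_{ab}|^2
=\frac32\Big[(Z,Z)(W,W)+|(Z,W)|^2\Big]\ge\frac38 .\qedhere
\]
\end{proof}

\end{document}
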